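# Soliton refraction through a soliton gas in a lossy fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the law of refraction of a tracer soliton by a bound-state soliton gas under linear loss of rate $\epsilon$. Each collision that shifts the tracer by $\Delta$ also raises its velocity by $2\epsilon\Delta$. Starting from the damped nonlinear Schrödinger equation, we prove that this rule gives the trajectory through a nonresonant, uncondensed gas of order $1/\epsilon$ solitons, over times of order $1/\epsilon$. The position error is bounded independently of $\epsilon$, of the number of solitons and of their phases. This establishes a dissipative collision rate ansatz at finite density and provides a mechanism for the change of exit velocity seen in optical fiber experiments.

---

Light in a fiber with anomalous dispersion and weak loss obeys the one-dimensional nonlinear Schrödinger equation (1D-NLSE)

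$$i\psi_t+\psi_{xx}+2|\psi|^2\psi+i\epsilon\psi=0. \tag{1}$$

For $\epsilon=0$, the inverse scattering transform (IST) labels a soliton of amplitude $2\eta$ and velocity $v$ by the eigenvalue $\lambda=i\eta-v/4$. Collisions preserve the eigenvalues. A tracer $\lambda_0$ that overtakes solitons $\lambda_1,\dots,\lambda_N$ is displaced by [1]

$$\Delta x=\sum_{j=1}^N\Delta(\lambda_0,\lambda_j),\qquad \Delta(\lambda,\lambda')=\frac1{\operatorname{Im}\lambda}\ln\left|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\right|. \tag{2}$$

The collision rate ansatz (CRA) applies this rule inside a dense soliton gas (SG), where it determines an effective velocity [2,3].

Suret *et al.* [4] measured the shift and the effective velocity in a fiber loop and found agreement with these lossless predictions. They also saw the tracer leave the gas with a changed velocity, which Eq. (2) cannot describe. They attributed the change to dissipation but gave no law for it. Their largest propagation distances correspond to $2\epsilon t\simeq1$. Later experiments showed that loss reshapes the spectrum of a SG in ways that existing kinetic theory does not explain [5].

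Mathematical results on soliton trajectories in a gas now exist for the modified KdV equation [6], the Toda lattice [7] and the KdV equation [8,9], all with exactly integrable dynamics. Loss has been studied for a few solitons [10,11], and it is known to leave a residual frequency shift after a fast two-soliton collision [12]. It is also equivalent to a decaying nonlinear coefficient, for which generalized hydrodynamics predicts a collective force if local equilibrium is assumed [13,14].

In this Letter, we obtain the refraction law directly from Eq. (1). To our knowledge, it is the first with a proved error bound when the number of solitons and the propagation time are both of order $1/\epsilon$. All hypotheses concern the initial field.

The mechanism is contained in an exact identity. Let

$$Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\qquad U=-i\zeta\sigma_3+Q,\qquad V=2\zeta U+i\sigma_3(|\psi|^2+Q_x).$$

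If $\psi$ solves Eq. (1) and $\zeta$ depends on $x$ and $t$, direct calculation gives

$$\mathcal R\equiv U_t-V_x+[U,V]=-(\epsilon+2\zeta_x)Q-i(\zeta_t-4\zeta\zeta_x)\sigma_3. \tag{3}$$

The choice $\zeta=z-\epsilon x/2$ cancels the first term. It amounts to applying the IST to the dechirped field $e^{-i\epsilon x^2/2}\psi$, a device known from integrable nonautonomous equations [15,16].

Take any Schwartz solution, and let $z=\Lambda(t)$ be a simple eigenvalue of $\phi_x=U\phi$. The eigenfunction satisfies $\partial_x\det(\phi_t-V\phi,\phi)=\det(\mathcal R\phi,\phi)$. Integration over $x$ yields $\int(\dot\Lambda+2\epsilon\zeta)\phi_1\phi_2\,dx=0$, that is,

$$\dot\Lambda=-2\epsilon\Lambda+\epsilon^2Z,\qquad Z=\frac{\int x\,\phi_1\phi_2\,dx}{\int\phi_1\phi_2\,dx}.$$

The free velocity associated with the local spectral parameter is $u=-4\operatorname{Re}(\Lambda-\epsilon Z/2)$. It obeys

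$$\dot u=2\epsilon\,(\operatorname{Re}\dot Z-u). \tag{4}$$

Thus the free velocity relaxes toward the velocity of the eigenfunction's centroid, at the rate of power loss. Eq. (4) holds for every $\epsilon$. To obtain a refraction law from it, one must show that the eigenvalues persist in a long gas and that their eigenfunctions follow the light.

We consider a Schwartz initial field with simple eigenvalues $\lambda_0=i\eta_0-v/4$ (the tracer) and $\lambda_j=i\eta_j$, $1\le j\le N$ (the gas), where all $\eta_j\in[\eta_-,\eta_+]$. Its norming constants $b_j$ define positions through the semiclassical Bethe equations (see [8]),

$$x_j=\frac{\ln|b_j|}{2\eta_j}+\frac12\sum_{k\ne j}\operatorname{sgn}(j-k)\,\Delta(\lambda_j,\lambda_k).$$

We take $-\tau/\epsilon\le x_0\le x_1\le\dots\le x_N\le\tau/\epsilon$, with $0<\tau\le\tau_0$. The phases of the $b_j$ are arbitrary. In hypotheses (H1)–(H3), $j,k\ge1$ and $I$ is a closed interval.

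- **(H1)** $\Delta(\lambda_j,\lambda_k)\le K\ln(2+|x_j-x_k|)$ for $k\ne j$.
- **(H2)** $\sum_{k\ne j,\,x_k\in I}\Delta(\lambda_j,\lambda_k)\le K+\theta|I|$ whenever $x_j\in I$.
- **(H3)** $\sum_{x_k\in I}\Delta(\lambda_*,\lambda_k)\le K+\theta|I|$ for all $I$, where $\lambda_*=i\eta_0-\max(v/4-\tau,0)$.
- **(H4)** $\int|\psi|^2dx-4\sum_{j=0}^N\eta_j\le\mu_0/2$, where $\mu_0=\eta_-e^{-2\tau_0}/4$.

Hypothesis (H1) prevents nearby solitons from having almost equal amplitudes, and (H4) allows a small amount of radiation. The number $\theta$ measures the filling of the gas, with $\theta=1$ corresponding to a soliton condensate [3]. A condition analogous to (H2) is used for KdV in [8].

**Theorem.** *Fix $v,K,\tau_0>0$, $0<\eta_-<\eta_+$ and $0<\bar\theta<1$. There is a constant $C$, depending only on these numbers, with the following property. Suppose that $\theta>0$ and*

$$\theta e^{2\tau}\le\bar\theta,\qquad C\theta\tau\le1. \tag{5}$$

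*Let $\epsilon>0$ be below a threshold depending only on the fixed numbers, $\theta$ and $\tau$, and assume (H1)–(H4). Then the solution of Eq. (1) has soliton positions $X_j(t)$ and spectral amplitudes $Y_j(t)$ with the following properties, for $0\le t\le\tau/\epsilon$ and as long as $X_0\le\tau/\epsilon$.*

*(i) They locate the optical energy. For all $x$ and all $R\ge C$,*

$$4\!\!\sum_{X_j<x-R}\!\!Y_j-Ce^{-R/C}\le\int_{-\infty}^x|\psi|^2dx'\le4\!\!\sum_{X_j\le x+R}\!\!Y_j+\mu_0+Ce^{-R/C}. \tag{6}$$

*(ii) $Y_j=\eta_je^{-2\epsilon t}+O(\epsilon)$ for all $j$, and $X_j=x_j+O(1)$ for $j\ge1$.*

*(iii) Let $t_j$ be the first time at which $X_0\ge x_j$, for $j\ge1$. Between these times $\dot X_0=u+O(\epsilon)$, and*

$$u(t)=v+2\epsilon\sum_{t_j\le t}\Delta_j+O(\epsilon), \tag{7}$$

$$X_0(t)=x_0+vt+\sum_{t_j\le t}\big[1+2\epsilon(t-t_j)\big]\Delta_j+O(1), \tag{8}$$

*where $\Delta_j=\Delta\big(i\eta_0e^{-2\epsilon t_j}-u(t_j)/4,\ i\eta_je^{-2\epsilon t_j}\big)$. All implied constants are at most $C$.*

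The proof is in the Supplemental Material. Eq. (8) replaces Eq. (2) in a lossy fiber. When $N$ and $t$ are of order $1/\epsilon$, the velocity changes by a finite amount. The new term in Eq. (8) is then of order $1/\epsilon$, while the error stays bounded.

Condition (5) admits every filling $\theta<1$ for a sufficiently small $\tau$, and every $\tau$ for a sufficiently small $\theta$. In both cases the density and the accumulated loss remain finite as $\epsilon\to0$. Section VI gives explicit gases satisfying the hypotheses.

We next pass to the kinetic description. Suppose that $\epsilon x_0$ converges and that $\epsilon\sum_{j\ge1}\delta_{(\epsilon x_j,\eta_j)}$ converges weakly to a density of states $f(\chi,\eta)$. On the scale $1/\epsilon$, the trajectory then converges to the solution of

$$\dot X_0=\frac{u}{1-D},\qquad \dot u=2\epsilon(\dot X_0-u), \tag{9}$$

where

$$D=\int\Delta\big(i\eta_0e^{-2\epsilon t}-u/4,\ i\eta e^{-2\epsilon t}\big)f(\epsilon X_0,\eta)\,d\eta .$$

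This is the dissipative CRA. For $\epsilon t\to0$ it reduces to the effective velocity in Eq. (7) of Ref. [4].

The theorem does not cover the particular gas of Ref. [4], which is a condensate with amplitudes extending down to zero. Identity (4) still holds there as long as the tracer eigenvalue is simple. With the running shift $S(t)=\operatorname{Re}[Z(t)-Z(0)]-u(0)t$, it reads

$$u(t)-u(0)=2\epsilon\int_0^te^{-2\epsilon(t-t')}\,dS(t').$$

An estimate follows if one assumes that $S$ is the observed shift and that it grows monotonically. Ref. [4] reports about 280 ps accumulated over roughly 800 km, with a power loss of $6.2\times10^{-4}\ \mathrm{km}^{-1}$. The walk-off should then increase by 0.10 to 0.17 ps/km, or 5 to 8% of its initial magnitude of 2.16 ps/km. Ref. [4] quotes no value for this change, so the estimate remains to be tested.

In conclusion, loss converts each collisional shift into a proportional velocity change, and these changes add up in a gas of finite density. Extending the proof to condensates, or removing the second condition in Eq. (5), remains open.

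---

# Supplemental material

This material proves the theorem and Eq. (9). The letters $C,c,q$ denote positive constants that depend only on the numbers fixed in the theorem and may change from line to line.

## I. Tilted scattering problem and admissible configurations

Let $g(x)$ be real, piecewise continuous and constant near $\pm\infty$, and put $G=\int_0^xg$. We consider

$$\phi_x=U\phi,\qquad\zeta=z-g(x). \tag{S1}$$

Multiplication of $\phi$ by $e^{-iG\sigma_3}$ turns this into the ordinary Zakharov–Shabat problem for $e^{-2iG}\psi$, so the following standard facts apply [1,17].

The Jost solutions are $\phi^\pm=e^{\pm i(zx-G)}m^\pm$, with $m^-\to(1,0)^T$ at $-\infty$ and $m^+\to(0,1)^T$ at $+\infty$. They are holomorphic for $\operatorname{Im}z>0$ and continuous up to the real axis. The eigenvalues are the zeros of $a=\det(m^-,m^+)$. As $y\to\infty$,

$$a(iy)=1-\frac{M}{2y}+o(1/y),\qquad|m^\pm(x,iy)|=1-\frac{M_\pm(x)}{2y}+o(1/y). \tag{S2}$$

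Here $M=\int|\psi|^2dx$, and $M_-(x)$, $M_+(x)$ are its parts to the left and right of $x$. Since $\partial_x|m^-|^2=-4\operatorname{Im}z\,|m_2^-|^2$ and $\partial_x|m^+|^2=4\operatorname{Im}z\,|m_1^+|^2$, we have $|m^\pm|\le1$ and $|a|\le1$.

A *configuration* consists of distinct simple zeros $\Lambda_j=\Xi_j+iY_j$, $0\le j\le N$, and signs $s_{jk}=\pm1$, which need not be antisymmetric. Define $b_j$ by $\phi^-=b_j\phi^+$ at $\Lambda_j$, and set

$$\Delta_{jk}=\Delta(\Lambda_j,\Lambda_k),\qquad X_j=\frac{\ln|b_j|}{2Y_j}+\frac12\sum_{k\ne j}s_{jk}\Delta_{jk},\qquad\mu=M-4\sum_jY_j. \tag{S3}$$

We call $k\ne j$ *misplaced* for $j$ if $s_{jk}(X_j-X_k)\le0$. Let

$$\Omega=\{z:\ |\operatorname{Re}z|\le v/4+2\tau_0+1,\ \ 2\mu_0\le\operatorname{Im}z\le2\eta_+\},$$

and let $\Gamma$ be the contour at distance $\mu_0$ around $\Omega$. Put $\vartheta=(1+\bar\theta)/2$. The constant $K'$ below is chosen in Section V. A configuration is *admissible* if, for every $j$:

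- **(A1)** $\Delta_{jk}\le K'\ln(2+|X_j-X_k|)$ for $k\neq j$.
- **(A2)** $\sum_{k\ne j,\,X_k\in I}\Delta_{jk}\le K'+\vartheta|I|$ for every interval $I\ni X_j$.
- **(A3)** The sum of $\Delta_{jk}$ over misplaced $k$ is at most $K'$.
- **(A4)** $\Lambda_j\in\Omega$ and $\mu\le\mu_0$.

On $\Omega$ we have $\Delta\ge c$. Hence a unit interval contains at most $C$ positions, and

$$|\Lambda_j-\Lambda_k|^{-1}\le C(2+|X_j-X_k|)^q. \tag{S4}$$

Moreover, each $j$ has at most $C$ misplaced indices, and these satisfy $|\Lambda_j-\Lambda_k|\ge c$.

The reflection $\psi(x)\to\bar\psi(-x)$, $g(x)\to g(-x)$, $s_{jk}\to-s_{jk}$ exchanges the two Jost solutions, with their components swapped. It sends $X_j$ to $-X_j$ and preserves admissibility. Every estimate below therefore has a mirror image.

Define

$$B_k=\frac{z-\Lambda_k}{z-\bar\Lambda_k},\qquad B=\prod_kB_k,\qquad\tilde a=\frac aB .$$

Note that $|B_k(\Lambda_j)|=e^{-Y_j\Delta_{jk}}$. The maximum principle gives $|\tilde a|\le1$, so $i(1-\tilde a)$ has nonnegative imaginary part. By Eq. (S2) and the Herglotz representation, it is the Cauchy transform of a positive measure of mass $\mu/2$. Thus $|1-\tilde a|\le\mu/(2\operatorname{Im}z)$, and

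$$|\tilde a|\ge1/2\quad\text{on and inside }\Gamma. \tag{S5}$$

## II. Bounds on the Jost functions and location of the energy

This Section gives bounds that are independent of $N$. We divide the Jost functions by partial Blaschke products, as is customary in soliton asymptotics [18].

Fix $x$ and $R$, and put $d_k=|x-X_k|$. Let $S_-$ be the set of indices with $X_k<x-R$, let $S_+$ be the set with $X_k>x+R$, and let $S_{\rm n}$ contain the remaining, nearby indices. Let $B_-,B_+,B_{\rm n}$ be the corresponding products of the $B_k$. The functions $n^\pm=m^\pm(x,\cdot)/B_\pm$ have at most simple poles at $\Lambda_k$, $k\in S_\pm$, with residues $r_k$.

**Lemma 1.** *There is a constant $R_0$ such that, for admissible configurations and all $R\ge R_0$, one has $|r_k|\le Ce^{-cd_k}$, and Eq. (6) holds. Moreover, $n^\pm$ and $\partial_zn^\pm$ are bounded by $C$ on $\Gamma$, and*

$$|\partial_z^in^+(\Lambda_j)|\le C(2+d_j)^q\qquad(X_j\le x,\ \ i=0,1,2). \tag{S6}$$

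*Proof.* Write

$$n^\pm=w^\pm+\sum_{k\in S_\pm}\frac{2iY_kr_k}{(z-\Lambda_k)(z-\bar\Lambda_k)}, \tag{S7}$$

where $w^\pm$ is bounded and holomorphic in the upper half plane. On the real axis $|n^\pm|\le1$, so $|w^\pm|\le1+\sum2Y_k|r_k|/|z-\Lambda_k|^2$ there. The harmonic extension of this bound is at most $1+\sum2|r_k|/|z-\bar\Lambda_k|$. Since $Y_k\le|z-\bar\Lambda_k|$ and $|z-\Lambda_k|\le|z-\bar\Lambda_k|$, we obtain

$$|n^\pm(z)|\le1+4\sum_{k\in S_\pm}\frac{|r_k|}{|z-\Lambda_k|}. \tag{S8}$$

For $k\in S_-$, the relation $\phi^-=b_k\phi^+$ and Eq. (S3) give $|r_k|=\rho_k|n^+(\Lambda_k)|$, where

$$\rho_k=2Y_k\exp\Big(Y_k\Big[-2d_k+\sum_{l\ne k}(e_l-s_{kl})\Delta_{kl}\Big]\Big)$$

and $e_l=1,0,-1$ on $S_-,S_{\rm n},S_+$ respectively.

Misplaced indices contribute at most $2K'$ to the sum. For every other $l$, the coefficient $e_l-s_{kl}$ is at most the number of the two intervals $[X_k,x-R]$ and $[X_k,x+R]$ that contain $X_l$. Their lengths add up to $2d_k$. By (A2), the whole sum is at most $4K'+2\vartheta d_k$, and therefore

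$$\rho_k\le Ce^{-2Y_k(1-\vartheta)d_k},$$

with $C$ independent of $R$. The mirror statement holds for $k\in S_+$.

Let $A$ be the maximum of $|n^\mp(\Lambda_l)|/(2+d_l)^q$ over $l\in S_\pm$ and both signs, with $q$ as in Eq. (S4). Eqs. (S4) and (S8) imply

$$A\le1+CA\sum_{d_k>R}(2+d_k)^{2q}e^{-cd_k}.$$

The number of positions per unit length is bounded, so the sum tends to zero uniformly as $R\to\infty$. Hence $A\le2$ for $R\ge R_0$, which proves the bound on $r_k$.

It follows that $|w^\pm|\le C$. The bounds on $\Gamma$ and Eq. (S6) are obtained by differentiating Eq. (S7), using Cauchy's estimate for $w^\pm$ and Eq. (S4) for the poles.

Finally, let $z=iy\to i\infty$ in Eq. (S8) and use Eq. (S2). This gives

$$M_\pm(x)\ge4\sum_{S_\pm}Y_k-8\sum_{S_\pm}|r_k|.$$

Together with $M_-+M_+=4\sum_kY_k+\mu$, these two inequalities give Eq. (6). ∎

## III. Response of the solitons to a perturbation on a half line

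First-order changes $\delta\phi^\pm$ determine $\delta\Lambda_j$ and $\delta b_j$ through

$$\delta\phi^--b_j\delta\phi^++\delta\Lambda_j\,\partial_z(\phi^--b_j\phi^+)=\delta b_j\,\phi^+\quad\text{at }z=\Lambda_j. \tag{S9}$$

The solution is unique because $\det(\partial_z(\phi^--b_j\phi^+),\phi^+)=a'(\Lambda_j)\ne0$. Eq. (S3), with the signs held fixed, then determines $\delta X_j$.

Separately, $\delta\ln b_j$ and $\delta\Delta_{jk}$ contain the small denominators $\Lambda_j-\Lambda_k$. The next lemma shows that the large contributions cancel in $\delta X_j$. We fix $x$ and take $R=R_0$.

**Lemma 2.** *Let the configuration be admissible.*

*(a) For the variation $\delta g=\mathbf 1_{(x,\infty)}$, one has $|\delta\Lambda_j-\mathbf 1_{X_j>x}|\le Ce^{-cd_j}$ and $|\delta X_j|\le C$.*

*(b) Suppose that all $X_j\le x$ and that $\delta\phi^-=0$. Let $\delta\phi^+$ be the solution of Eq. (S1) with $\delta m^+(x,z)=\nu(z)$, where $\nu$ is holomorphic and $|\nu|\le1$ on and inside $\Gamma$. Then $|\delta\Lambda_j|\le Ce^{-cd_j}$ and $|\delta X_j|\le C$.*

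*Proof.* We evaluate Eq. (S9) at $x$. The choice of point is immaterial: case (a) is an actual variation of the problem, and in case (b) every term solves Eq. (S1).

In case (a) we keep $G(x)$ fixed, since an additive constant in $G$ affects only the phases of the $b_j$. Then $\delta\phi^-=0$ and $\delta m^+=-\partial_zm^+$ at $x$. Both cases thus have the form

$$\delta m^+=\ell m^++B_+\nu .$$

In case (a), $\ell=-B_+'/B_+$ and $\nu=-\partial_zn^+$. In case (b), $\ell=0$ and $B_+=1$.

Expand $\delta\phi^+=\alpha\phi^++\beta\phi^-$. Taking determinants gives

$$\alpha=\ell+\frac{\det(n^-,\nu)}{B_{\rm n}\tilde a},\qquad\beta=e^{2i(zx-G)}\frac{B_+^2\det(\nu,n^+)}{B\tilde a}. \tag{S10}$$

The combination $\alpha+b_j\beta=\det(\phi^--b_j\phi^+,\delta\phi^+)/a$ is regular at $\Lambda_j$. Substituting $\delta\phi^+=(\alpha+b_j\beta)\phi^++\beta(\phi^--b_j\phi^+)$ in Eq. (S9) yields

$$\delta\Lambda_j=\operatorname*{Res}_{\Lambda_j}b_j\beta=-\operatorname*{Res}_{\Lambda_j}\alpha,\qquad\delta\ln b_j=-(\alpha+b_j\beta)(\Lambda_j). \tag{S11}$$

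*Eigenvalues.* Suppose $X_j\le x$. Put $\Pi=\prod_{k\ne j}B_k^{-s_{jk}}$ and $B_>=\prod_{s_{jk}=-1}B_k$. Eq. (S3) says that $|b_j\Pi(\Lambda_j)|=e^{2Y_jX_j}$. We factor

$$b_j\beta=b_j\Pi(z)e^{2i(zX_j-G(x))}\frac{F(z)}{z-\Lambda_j},$$

where

$$F=(z-\bar\Lambda_j)\,e^{2iz(x-X_j)}\,\frac{B_+^2}{B_>^2}\,\frac{\det(\nu,n^+)}{\tilde a}.$$

At $\Lambda_j$, the prefactor of $F/(z-\Lambda_j)$ is a number $\gamma$ of modulus one.

After cancellation, $B_+/B_>$ involves only misplaced indices and indices with $X_k\in[X_j,x+R_0]$. By (A2) and (A3), its squared modulus at $\Lambda_j$ is at most $Ce^{2Y_j\vartheta d_j}$. By Eq. (S4), its logarithmic derivative there is at most $C(2+d_j)^q$. The exponential in $F$ has modulus $e^{-2Y_jd_j}$. Eqs. (S5) and (S6) now give

$$|F(\Lambda_j)|+|F'(\Lambda_j)|\le Ce^{-cd_j}. \tag{S12}$$

This bounds $\delta\Lambda_j=\gamma F(\Lambda_j)$.

For $X_j>x$ in case (a), write $\mathbf 1_{(x,\infty)}=1-\mathbf 1_{(-\infty,x]}$. The variation $\delta g=1$ gives $\delta\Lambda_k=1$ and $\delta X_k=0$ for all $k$. The second term is covered by reflection. All the eigenvalue bounds follow, and it suffices to bound $\delta X_j$ for $X_j\le x$.

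*The factor $\tilde a$.* We have

$$\delta\ln B_k=-\frac{\delta\Lambda_k}{z-\Lambda_k}+\frac{\delta\bar\Lambda_k}{z-\bar\Lambda_k}.$$

By Eq. (S11), the function $\delta\ln\tilde a=\alpha-\sum_k\delta\ln B_k$ is holomorphic inside $\Gamma$. On $\Gamma$,

$$\Big|\ell-\sum_k\delta\ln B_k\Big|\le C\sum_k|\delta\Lambda_k-\mathbf 1_{k\in S_+}|\le C.$$

The remaining term of $\alpha$ in Eq. (S10) is bounded on $\Gamma$ by Lemma 1 and Eq. (S5), since $S_{\rm n}$ has at most $C$ elements. The maximum principle gives $|\delta\ln\tilde a(\Lambda_j)|\le C$.

*Positions.* The constant terms of the Laurent series of $\alpha$ and $b_j\beta$ at $\Lambda_j$ are, respectively,

$$\delta\ln\tilde a+\sum_{k\ne j}\delta\ln B_k+\frac{\delta\bar\Lambda_j}{2iY_j}\qquad\text{and}\qquad\delta\Lambda_j\Big(\frac{\Pi'}{\Pi}+2iX_j\Big)+\gamma F',$$

with all functions evaluated at $\Lambda_j$. By Eq. (S11), their sum is $-\delta\ln b_j$. On the other hand,

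$$\delta(2Y_jX_j)=\operatorname{Re}\Big[\delta\ln b_j+\delta\Lambda_j\frac{\Pi'}{\Pi}-\sum_{k\ne j}s_{jk}\,\delta\ln B_k\Big].$$

The terms in $\Pi'/\Pi$ cancel, as do the terms $2X_j\delta Y_j$ and all terms with $s_{jk}=-1$. What remains is

$$2Y_j\,\delta X_j=-\operatorname{Re}\Big[\delta\ln\tilde a+2\sum_{s_{jk}=1}\delta\ln B_k+\frac{\delta\bar\Lambda_j}{2iY_j}+\gamma F'\Big].$$

In the sum, misplaced indices contribute at most $C$. All other indices have $X_k<X_j\le x$, so $|\delta\Lambda_k|\le Ce^{-c(X_j-X_k)}$. By Eq. (S4), they also contribute at most $C$. The other three terms have already been bounded. ∎

Let $p$ be Lipschitz and constant near $\pm\infty$. Then $p=p(-\infty)+\int p'(x)\mathbf 1_{(x,\infty)}\,dx$. By linearity, Lemma 2(a) shows that the variation $\delta g=p$ produces

$$|\delta_p\Lambda_j-p(X_j)|\le C\sup|p'|,\qquad|\delta_pX_j|\le C\int|p'|\,dx. \tag{S13}$$

## IV. Equations of motion in the presence of loss

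We use the tilt of the Letter in a region containing all the solitons. Put $L=2\tau/\epsilon$ and $h(x)=\max(-L,\min(x,L))$, and take $g=\epsilon h/2$.

**Lemma 3.** *Let $\psi$ solve Eq. (1), with $\epsilon$ small. Suppose that the configuration is admissible, that the signs are fixed, and that all $|X_j|\le3L/4$. Then $u_j=-4\Xi_j+2\epsilon X_j$ satisfies*

$$\dot Y_j=-2\epsilon Y_j+O(\epsilon^2),\qquad\dot X_j=u_j+O(\epsilon),\qquad\dot u_j=O(\epsilon^2). \tag{S14}$$

*Proof.* Let $Em^+$ be the derivative of $m^+$ under $Q\to sQ$, at $s=1$. For $x\ge L$ and fixed $z$, Eq. (3) gives $\mathcal R=-\epsilon Q$. Hence

$$\partial_tm^+-(V-2i\zeta^2)m^+=-\epsilon Em^+, \tag{S15}$$

because both sides solve the same inhomogeneous equation in $x$ and vanish at $+\infty$.

Let $\mathcal D=\partial_t-2\epsilon z\partial_z$ and $p=\epsilon^2h$. For $|x|<L$, Eq. (3) with $\dot z=-2\epsilon z$ gives $\mathcal R=ip\sigma_3$. This is exactly the change of $U$ under $\delta g=p$. Therefore, on $[-L,L]$,

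$$\mathcal D\phi^\pm=(V\mp2iz^2)\phi^\pm+\delta_p\phi^\pm+\delta_{\rm o}\phi^\pm, \tag{S16}$$

where $\delta_{\rm o}\phi^\pm$ solves the homogeneous equation (S1).

At $x=L$ we have $\zeta=z-\epsilon L/2$, $\delta_pG=\epsilon^2L^2/2$ and $\delta_pm^+=-\epsilon^2L\,\partial_zm^+$. Comparing Eqs. (S15) and (S16) there gives

$$\delta_{\rm o}m^+(L,z)=-\epsilon\,(Em^++2\zeta\partial_zm^+).$$

The same formula holds for $m^-$ at $-L$.

Eq. (6) gives $M_+(L)\le C$. For the potential $sQ$ with complex $s$, the Volterra equations for $m^+$ and Gronwall's inequality give, on $x\ge L$,

$$\sup|m_2^+|\le\exp\frac{|s|^2M_+(L)}{2\operatorname{Im}z},\qquad|m_1^+|\le|s|\sqrt{\frac{M_+(L)}{4\operatorname{Im}z}}\,\sup|m_2^+|.$$

By Cauchy's estimates in $s$ and $z$, $|\delta_{\rm o}m^+(L,z)|\le C\epsilon$ on and inside $\Gamma$. Lemma 2(b) and its mirror image then give

$$\delta_{\rm o}\Lambda_j=O(\epsilon e^{-cL})=O(\epsilon^2),\qquad\delta_{\rm o}X_j=O(\epsilon).$$

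Now differentiate $\phi^-=b_j\phi^+$ in time and insert Eq. (S16). The result is Eq. (S9) for the variation $\delta_p+\delta_{\rm o}$, with

$$\delta\Lambda_j=\dot\Lambda_j+2\epsilon\Lambda_j,\qquad\delta\ln b_j=\dot b_j/b_j-4i\Lambda_j^2 .$$

A common rescaling of the eigenvalues leaves $Y_j\Delta_{jk}$ unchanged, and $\operatorname{Re}(4i\Lambda_j^2)=-8\Xi_jY_j$. Also $\sup|p'|=\epsilon^2$ and $\int|p'|\,dx=4\tau\epsilon$. Eqs. (S3) and (S13) therefore yield

$$\dot\Lambda_j=-2\epsilon\Lambda_j+\epsilon^2X_j+O(\epsilon^2),\qquad\dot X_j=-4\Xi_j+2\epsilon X_j+O(\epsilon).$$

These give the first two relations in Eq. (S14). They also give $\dot u_j=2\epsilon(\dot X_j-u_j)+O(\epsilon^2)=O(\epsilon^2)$. ∎

## V. Proof of the refraction law

We follow the configuration through two stages. We first derive estimates under the assumption of admissibility, and then show that they force admissibility to persist.

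**First stage.** At $t=0$, take $g=\kappa h/2$ and increase $\kappa$ from $0$ to $\epsilon$, with $s_{jk}=\operatorname{sgn}(j-k)$. This changes only the scattering problem used to describe the field. At $\kappa=0$ we have $\Lambda_j=\lambda_j$ and $X_j=x_j$. Eq. (S13) with $p=h/2$ gives

$$|X_j-x_j|\le C\tau,\qquad\Lambda_j=\lambda_j+\kappa x_j/2+O(\kappa).$$

At the end of this stage, $u_0=v+O(\epsilon)$ and $u_j=O(\epsilon)$ for $j\ge1$.

**Second stage.** Keep $\kappa=\epsilon$ and let time run. The signs $s_{jk}$ with $j\ge1$ never change. Whenever $X_0\ge x_k$, where $k$ is the smallest index with $s_{0k}=-1$, we switch $s_{0k}$ to $+1$. We repeat this at the same instant if necessary.

A switch changes neither the eigenvalues nor the norming constants. By Eq. (S3) and the definition of $u\equiv u_0$, its exact effect is

$$X_0\to X_0+\Delta_{0k},\qquad u\to u+2\epsilon\Delta_{0k}. \tag{S17}$$

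Between switches Lemma 3 applies. Thus $u\ge v-O(\epsilon)$, the position $X_0$ increases, and $Y_0=\eta_0e^{-2\epsilon t}+O(\epsilon)$. For $j\ge1$ we obtain, in both stages,

$$|X_j-x_j|\le C\tau,\qquad|\Lambda_j-\Lambda_j^{\rm a}|\le C\kappa,\qquad\Lambda_j^{\rm a}=\frac{\kappa x_j}2+i\eta_je^{-2\epsilon t}. \tag{S18}$$

**Control of the shifts.** For distinct $j,k\ge1$, put $d=|x_j-x_k|$. Hypothesis (H1) gives $|\eta_j-\eta_k|\ge c(2+d)^{-q}$. For $0<\kappa\le\epsilon$ it follows that

$$\frac{|\Lambda_j^{\rm a}-\Lambda_k^{\rm a}|}{\kappa}\ge\max\Big(\frac d2,\ \frac{c}{\epsilon(2+d)^q}\Big).$$

The right side tends to infinity as $\epsilon\to0$, uniformly in $d$. Nearby solitons are separated spectrally by their amplitudes, and distant ones by the tilt. The errors in Eq. (S18) are therefore negligible relative to every eigenvalue spacing.

Increasing $|\operatorname{Re}(\lambda-\lambda')|$ decreases $\Delta(\lambda,\lambda')$, and $\Delta$ is homogeneous of degree $-1$. Since also $\Delta\ge c$, we get

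$$\Delta_{jk}\le(1+o(1))\,e^{2\tau}\Delta(\lambda_j,\lambda_k), \tag{S19}$$

uniformly as $\epsilon\to0$.

For the tracer, $X_0-x_k\le2\tau/\epsilon$ implies $\operatorname{Re}(\Lambda_k-\Lambda_0)\ge v/4-\tau-O(\epsilon)$. This lower bound also holds in the first stage. Hypothesis (H3), applied to a single point, gives $|\lambda_*-\lambda_k|\ge c$. The same monotonicity then yields

$$\Delta_{0k}\le(1+o(1))\,e^{2\tau}\Delta(\lambda_*,\lambda_k). \tag{S20}$$

In particular $\Delta_{0k}$ and $\Delta_{k0}$ are bounded.

**Persistence of admissibility.** Choose the constant in Eq. (5) so large that the displacements $C\tau$ above are at most $1/\theta$. We check the four conditions.

1. For (A1), pairs containing the tracer have bounded shifts. For a gas pair with $|x_j-x_k|\le4/\theta$, use (H2) and Eq. (S19). Otherwise $|x_j-x_k|\le2|X_j-X_k|$, and (H1) applies.
2. For (A2), enlarge $I$ by $1/\theta$ on each side. Then use (H2), (H3) and Eqs. (S19) and (S20). For small $\epsilon$, the coefficient of $|I|$ is at most $\vartheta$.
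3. For (A3), a gas index $k$ misplaced for $j\ge1$ has $|x_k-x_j|\le2/\theta$, and the tracer adds one bounded term. By the switching rule, an index misplaced for the tracer has $|x_k-X_0|\le1/\theta$. Hypotheses (H2) and (H3) bound the resulting sums.
4. For (A4), Eqs. (S17) and (S20) with (H3) give $u\le v+4\tau_0+o(1)$. All eigenvalues thus lie in the interior of $\Omega$. Hypothesis (H3) also gives $N\le C(1+\theta\tau/\epsilon)$. Since $M(t)=M(0)e^{-2\epsilon t}$,
$$\mu\le\frac{\mu_0}2+C\epsilon(N+1)\le\frac{\mu_0}2+C\theta\tau+C\epsilon<\mu_0,$$
after enlarging the constant in Eq. (5) once more.

Items 1–3 give (A1)–(A3) with a constant $K_1$ that depends only on the fixed numbers and not on $K'$. We therefore choose $K'=2K_1$ first, then the constant in Eq. (5), and finally the threshold for $\epsilon$.

The configuration at $\kappa=0$ satisfies these improved conditions. For each finite $N$, simple zeros and their norming constants vary smoothly, so the improved conditions imply admissibility for a little longer. At a limit point, Eqs. (S19) and (S20) keep the zeros distinct, and Eq. (S5) keeps them simple. Items 1–4 also apply once all switches at a given instant have been made, and there are at most $N$ switches. Admissibility thus holds throughout both stages. Lemma 1 gives statement (i), and the estimates above give statement (ii).

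**Trajectory of the tracer.** Suppose that the indices $k,\dots,l$ are switched at one instant. Just before, $X_0\le x_k+C\tau$. Eq. (S20) and (H3) then give

$$x_l-x_k\le C+\vartheta(x_l-x_k).$$

Hence $x_l-x_k$ and the total jump are bounded, and $X_0(t_j)=x_j+O(1)$. At time $t_j$ this implies

$$\Lambda_0-\frac{\epsilon x_j}2=i\eta_0e^{-2\epsilon t_j}-\frac{u(t_j)}4+O(\epsilon),\qquad\Lambda_j-\frac{\epsilon x_j}2=i\eta_je^{-2\epsilon t_j}+O(\epsilon).$$

So $\Delta_{0j}=\Delta_j+O(\epsilon)$. There are $O(1/\epsilon)$ switches, and these errors sum to $O(1)$. Integrating Eq. (S14) with the jumps (S17) gives Eqs. (7) and (8). This completes the proof of the theorem. ∎

## VI. Kinetic limit and examples of gases

**Kinetic limit.** Put $s=\epsilon t$ and $\chi=\epsilon X_0$. Between two times $s_1<s_2$, statement (iii) gives

$$\chi(s_2)-\chi(s_1)=\int_{s_1}^{s_2}u\,ds+\epsilon\sum\Delta_j+O(\epsilon),\qquad u(s_2)-u(s_1)=2\epsilon\sum\Delta_j+O(\epsilon).$$

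The sums run over the solitons passed in that interval. By Eq. (S20) and (H3),

$$\epsilon\sum\Delta_j\le\vartheta\,[\chi(s_2)-\chi(s_1)]+O(\epsilon).$$

Thus $\chi$ and $u$ are uniformly Lipschitz up to errors $O(\epsilon)$, and they have uniformly convergent subsequences. Every limit has $d\chi/ds\ge v$, so $\chi$ can serve as the independent variable. Weak convergence of the empirical measure turns the sums into integrals, giving

$$\frac{du}{d\chi}=2D,\qquad\frac{ds}{d\chi}=\frac{1-D}{u}.$$

The right sides are bounded and measurable in $\chi$, and Lipschitz in $(s,u)$ for $u\ge v$. The limit is therefore unique, which proves Eq. (9).

**Examples.** Let $f(\eta)$ be a bounded density supported in $[\eta_-,\eta_+]$. Put

$$\rho=\int f\,d\eta,\qquad\theta_f=\sup_{\eta'\in\operatorname{supp}f}\int\Delta(i\eta',i\eta)f(\eta)\,d\eta .$$

The inequality $\theta_f<1$ says that the gas is uncondensed [3]. Let $\Phi$ be the quantile function of $f/\rho$, and let $\omega$ be the golden ratio. For $1\le j\le N\le\rho\tau/\epsilon$, take $x_j=j/\rho$ and $\eta_j=\Phi(j\omega\bmod1)$. The multisoliton with these data, a tracer on the left and arbitrary phases satisfies (H4).

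The distance from $n\omega$ to the integers is at least $1/(3n)$. Since $f/\rho$ is bounded, $|\eta_j-\eta_k|\ge c_f/|j-k|$, which gives (H1).

In a block of $n$ consecutive indices containing $j$, the amplitudes are $c_f/n$-separated. The terms with $|\eta_k-\eta_j|<\delta$ therefore contribute $O(n\delta\ln(1/\delta))$ to $\sum_k\Delta(\lambda_j,\lambda_k)$. Uniform equidistribution of the irrational rotation handles the remaining terms. The sum is at most $n\theta_f/\rho+o(n)$, uniformly in the block and in $j$. This gives (H2) for every $\theta>\theta_f$, with $K$ independent of $N$.

The maximum principle, applied to $\operatorname{Im}\lambda\,[\int\Delta(\lambda,i\eta)f\,d\eta-\theta_f]$ off the support, gives $\int\Delta(\lambda_*,i\eta)f\,d\eta\le\theta_f$. Hence (H3) holds whenever $\lambda_*$ stays a fixed distance from the spectral support. This is automatic for $\tau\le v/8$, and it holds for all $\tau$ if $\eta_0\notin\operatorname{supp}f$.

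The constant $K$ can be kept fixed when $\tau$ is decreased, or when $\rho$ and $\theta$ are decreased in proportion at fixed $f/\rho$. Both regimes described after the theorem are therefore realized.
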